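\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HZ}{H\underline{\Z}}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On the torsion in the $MU$-homology of connective higher real $K$-theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the torsion in the $MU$-homology of $BP^{((G))}\ip{m}^G$, where Carrick--Hill found classes of order $2$ in odd degrees. We show that for $m\ge2$ this torsion has exponent exactly $|G|$, the only exception being $tmf_0(3)$, and that for $m=1$ the exponent is $|G|/2$ or $|G|$. For $G=C_2$ we compute the $MU_*MU$-comodule completely at every height.
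\end{abstract}

\maketitle

\section{Introduction}

Let $G=C_{2^n}$. The fixed points of the Hill--Hopkins--Ravenel (HHR) spectra $BP^{((G))}\ip m$ are connective models for the higher real $K$-theories $E_h^{hG}$ at height $h=m|G|/2$ \cite{HHR,BHSZ}. For $G=C_2$ one writes $BP_\R\ip m$, and the first two cases give $ko$ and $tmf_0(3)$ \cite{HM}. The $MU$-homology of these models is the input to their Adams--Novikov spectral sequences.

The periodic theories have even, torsion free $MU$-homology \cite{defect}. Carrick--Hill showed that the connective models usually do not \cite[Theorem 1.1]{CH}. They found a class of order $2$ in degree $1$ when $|G|>2$ and $m>0$, and one in degree $9$ when $G=C_2$ and $m>2$. For $ko$ and $tmf_0(3)$ they showed that there is no torsion and described the whole comodule. This leaves open how large the torsion is. Our first result is that it almost always has the largest exponent that the transfer allows.

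\begin{theorem}\label{thm1}
Let $m\ge1$ and $H\subset G$. The torsion subgroup of $MU_*BP^{((G))}\ip m^H$ contains all classes of odd degree and is killed by $|H|$.
\begin{enumerate}
\item If $m\ge2$ and $(|G|,m)\ne(2,2)$, then for every $H\ne e$ there is a class of order exactly $|H|$ in odd degree.
\item If $m=1$ and $|G|>2$, then $MU_*BP^{((G))}\ip 1^G$ has a class of order at least $|G|/2$ in odd degree.
\end{enumerate}
\end{theorem}

For $G=C_2$ we determine the comodule itself. Write
\[P=BP_*H\F_2=\F_2[\ell_1,\ell_2,\ldots],\qquad |\ell_i|=2^{i+1}-2,\]
where the $\ell_i$ are the reductions of the coefficients of the logarithm. Let $t_i\in P$ be the image of $t_i\in BP_*BP$, and set
\[P_m=\F_2[t_1^{2^m},t_2^{2^{m-1}},\ldots,t_m^2,t_{m+1},t_{m+2},\ldots]\subset P.\]
For a monomial $\ell^c=\prod\ell_i^{c_i}$ put $|c|=\sum c_i$, and let $F_kP$ be the span of the $\ell^c$ with $|c|\le k$.

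\begin{theorem}\label{thm2}
For every $m\ge1$, the $BP_*BP$-comodule $BP_*BP_\R\ip m^{C_2}$ is the sum of the following two.
\begin{enumerate}
\item The even part embeds by restriction in $BP_*BP\ip m$. Its image consists of the $C_2$-invariant classes whose reduction to $P$ lies in $P_m$.
\item The odd part is isomorphic to
\[\Sigma^{-2^{m+1}-1}\,P\big/(P_m\cdot F_{2^m}P).\]
This quotient is free over $P_m$ on the monomials $\ell_1^{c_1}\cdots\ell_m^{c_m}$ with $0\le c_i<2^{m+1-i}$ and $|c|>2^m$.
\end{enumerate}
\end{theorem}

In the given range the largest value of $|c|$ is $2^{m+1}-2-m$, which exceeds $2^m$ exactly when $m>2$. This explains the threshold in \cite{CH}. For $m>2$ the lowest generator is $\ell_1^{2^m-1}\ell_2^2$, in degree $9$. For $m=3$ there are nine generators, in degrees $9,13,15,17,21,23,25,27,29$.

The closest related computations are in mod $2$ homology. Carrick--Hill--Ravenel treat $G=C_2$ for $m\le3$ and $m=\infty$ \cite{CHR}, and Carrick treats $G=C_4$, $m=1$ \cite{eo2}. Our proof of Theorem \ref{thm2} uses the Tate square, as \cite{CHR} does for $m=\infty$. Lemma \ref{lem:frob} is the integral form of their formula for $\Phi^{C_2}BP_\R\to\Phi^{C_2}H\underline{\F_2}$, and the appearance of $P_m$ parallels their theorem on the edge homomorphism. The proof of Theorem \ref{thm1} is modeled on the Gorenstein duality of Greenlees--Meier for $BP_\R\ip m$ \cite{GM}, although it needs no duality theorem.

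\begin{remark}
For $m=1$ and $|G|>2$ we do not decide between the exponents $|G|/2$ and $|G|$. We also do not compute the full comodule when $|G|>2$.
\end{remark}

\subsection*{Summary}
Section \ref{sec:2} contains the upper bound and a lemma for detecting classes in $MU$-homology. Section \ref{sec:3} proves Theorem \ref{thm1} for $|G|>2$. Section \ref{sec:4} proves Theorem \ref{thm2}, and with it the rest of Theorem \ref{thm1}.

Everything is $2$-local, so $MU_*E\cong MU_*\otimes_{BP_*}BP_*E$. Spectra are regarded as $G$-spectra by inflation, so that $(E\otimes Z)^G\simeq E\otimes Z^G$. We often use that $MU_*E\cong H_*(MU;\Z)\otimes\pi_*E$, naturally in $H\Z$-modules $E$, and likewise for $BP$.

\section{Modules over $MU^{((G))}$ and their $MU$-homology}\label{sec:2}

Write $M=MU^{((G))}=N_{C_2}^GMU_\R$, $X=BP^{((G))}\ip m$ and $h=m|G|/2$. We regard $X$ as an $M$-module and assume no ring structure on it. We use the following facts.
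\begin{enumerate}
\item[(F1)] $M$ is a connective commutative ring with $\underline\pi_0M=\underline\Z$. There are classes $\bar r_i\in\pi^{C_2}_{(2^i-1)\rho_2}M$ with $\pi_*^eX=\Z[G\cdot r_1,\ldots,G\cdot r_m]$. They give a map of associative rings
\[A:=N_{C_2}^G\big(\Sph[\bar r_1]\otimes\cdots\otimes\Sph[\bar r_m]\big)\to M,\]
and $X\otimes_A\Sph\simeq\HZ$ by the reduction theorem \cite{HHR,BHSZ}.
\item[(F2)] For $L\ne e$, we have $\Phi^LM\simeq N_e^{G/L}MO$ as $G/L$-spectra \cite{HHR,MSZ}.
\item[(F3)] Each $X^H$ is fp of type $h$ \cite{CHfp}. That is, $V\otimes X^H$ has finite total homotopy for every finite spectrum $V$ of type $>h$.
\end{enumerate}

\begin{proposition}\label{prop:upper}
The torsion subgroup of $MU_*X^H$ is the kernel of restriction to $MU_*X^e$. It contains all odd classes and is killed by $|H|$. If $x\in MU_*X^G$ has order $|G|$, then $res^G_Hx$ has order $|H|$.
\end{proposition}
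\begin{proof}
Since $\underline\pi_0M=\underline\Z$, we have $tr_L^H\circ res^H_L=|H/L|$ on the homotopy of any $M$-module. The first two claims follow because $MU_*X^e$ is even and torsion free. For the last, the transfer of $res_H^Gx$ is $|G/H|x$, which has order $|H|$.
\end{proof}

Our classes will come from $H\Z$-modules, and we detect them with the next lemma. It rests on the standard fact that finite connected Hopf algebras satisfy Poincar\'e duality \cite{Margolis}.

\begin{lemma}\label{lem:detect}
Let $E$ be a bounded below spectrum, and let $g:\Sigma^dH\F_2\to E$ be nonzero on $\pi_d$. Then $MU_*g\ne0$.
\end{lemma}
\begin{proof}
After shifting and truncating, we may assume that $d=0$ and that $\pi_*E$ lies in degrees $[-r,0]$. The Brown--Comenetz dual $Ig:IE\to H\F_2$ is onto on $\pi_0$, and $IE$ is $r$-truncated. So the unit map $\tau_{\le r}\Sph\to H\F_2$ factors through $Ig$. Since
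\[[BP,\Sigma^kIE]=\mathrm{Hom}(BP_kE,\mathbb Q/\Z),\]
it suffices to find a map $BP\to\Sigma^k\tau_{\le r}\Sph$, for some $k$, whose image in $H^k(BP;\F_2)$ is nonzero.

Factor $\tau_{\le r}\Sph\to H\Z$ as a finite tower with fibers $\Sigma^jH\F_2$, $j\ge1$, and start from the Thom class $BP\to H\Z$. Suppose we have a map $\phi$ into the $k$-fold suspension of some stage, with nonzero image $u\in H^k(BP;\F_2)$. The obstruction to lifting $\phi$ one stage is a class $o\in H^{k+j+1}(BP;\F_2)$.

Now $H^*(BP;\F_2)$ is a quotient Hopf algebra of the Steenrod algebra and is a union of finite sub Hopf algebras. Choose one containing $u$ and $o$, and choose $\theta$ in it so that $u\theta$ is its top class. Then $o\theta=0$ for degree reasons. As $BP^*BP\to H^*(BP;\F_2)$ is onto, some map $\hat\theta:BP\to\Sigma^{|\theta|}BP$ induces right multiplication by $\theta$. The composite $\phi\circ\hat\theta$ lifts to the next stage, and its image $u\theta$ is still nonzero.
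\end{proof}

\section{Classes of large order in $MU_*BP^{((G))}\ip m^G$ for $|G|>2$}\label{sec:3}

In this section $|G|\ge4$, so $h$ is even. Let $\lambda$ be a faithful two-dimensional representation of $G$. When $|G|\ge8$, let $\mu$ be a two-dimensional representation with kernel $C_2$. Rotation representations with the same kernel have $2$-locally equivalent spheres, and we identify them. Thus
\[\rho_G=\rho_{G/C_2}+\tfrac{|G|}4\lambda,\qquad\rho_{G/C_2}=\rho_{G/C_4}+\tfrac{|G|}8\mu.\]
Put $W=\mathrm{Ind}_{C_2}^G\sum_{i=1}^m\big(1+(2^i-1)\rho_2\big)$. Then
\begin{equation}\label{eq:W}
W=(2^{m+1}-2)\rho_{G/C_2}+(2^m-1-m)\tfrac{|G|}2\lambda+\tfrac h2\lambda.
\end{equation}

We will construct a map $S^{-W}\otimes\HZ\to X$ and show that some torsion of large order in its source survives in $MU$-homology.

\subsection{Local cohomology}

\begin{proposition}\label{prop:gamma}
There are maps of $M$-modules $S^{-W}\otimes\HZ\xrightarrow{\iota}\Gamma\to X$ with the following properties.
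\begin{enumerate}
\item The cofiber of $\iota$ has an exhaustive increasing filtration whose layers are sums of spectra $G_+\otimes_LS^{-W-k\rho_L}\otimes\HZ$ with $L\ne e$ and $k\ge1$.
\item $V\otimes\Gamma\to V\otimes X$ is an equivalence for every finite spectrum $V$ of type $>h$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Gamma_i$ be the fiber of $\Sph[\bar r_i]\to\Sph[\bar r_i^{\pm1}]$ in left $\Sph[\bar r_i]$-modules, so that $\Gamma_i\simeq\bigoplus_{k\ge1}S^{-1-k(2^i-1)\rho_2}$. Set
\[\Gamma_A=N_{C_2}^G(\Gamma_1\otimes\cdots\otimes\Gamma_m),\qquad\Gamma=X\otimes_A\Gamma_A.\]
The map $\Gamma_A\to A$ induces $\Gamma\to X$.

By the distributive law for norms \cite{HHR}, $\Gamma_A$ is the sum of $S^{-W}$ and spectra $G_+\otimes_LS^{-W-k\rho_L}$ with $L\ne e$ and $k\ge1$. Grade $A$ and $\Gamma_A$ by giving each $\bar r_i$ weight $1$. The summand $S^{-W}$ is the part of highest weight. The parts of weight $\ge-s$ are submodules, and $A$ acts on their successive quotients through $A\to\Sph$. Tensoring with $X$ and using (F1) gives $\iota$ and (1).

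By (F3), $V\otimes X$ has a finite Postnikov tower as a right $A$-module. The ring $A$ is connective, and $A\to\Sph$ is an isomorphism on $\underline\pi_0$. Hence the Postnikov layers are restricted from $\Sph$-modules. For (2) it therefore suffices that $\Sph\otimes_A\Gamma_A\to\Sph$ be an equivalence. This map is the norm of the tensor product of the maps $\Sph\otimes_{\Sph[\bar r_i]}\Gamma_i\to\Sph$. These are equivalences because $\Sph\otimes_{\Sph[\bar r_i]}\Sph[\bar r_i^{\pm1}]=0$.
\end{proof}

\subsection{Orientation classes and Euler classes}

\begin{lemma}\label{lem:thom}
Let $L\ne e$ and $d=2|G/L|$. There is a class
\[w_L\in\pi_d^G(S^{2\rho_{G/L}}\otimes MU\otimes M)\]
whose restriction to $L$ is a unit in $\pi_0^L(MU\otimes M)=\Z$.
\end{lemma}
\begin{proof}
Take the norm of a complex orientation $y\in MO^2(\CP^\infty)$ and restrict it along the diagonal. This gives a $G/L$-map
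\[\Sigma^\infty\CP^\infty\to S^{2\rho_{G/L}}\otimes N_e^{G/L}MO\]
whose underlying mod $2$ cohomology class is $y^{d/2}$. Let $Z=S^{2\rho_{G/L}}\otimes MU\otimes M$. By (F2), the image of the standard generator $\beta_{d/2}\in MU_d(\CP^\infty)$ is a class in $\pi_d^{G/L}\Phi^LZ$. It restricts to the generator of $\pi_d^e\Phi^LZ=\F_2$.

The fiber of $Z^G\to(\Phi^LZ)^{G/L}$ is a colimit of spectra $Z^{L'}$ with $L'\subsetneq L$, and these are $d$-connective. So the class lifts to $\pi_d^GZ$. The restriction of a lift to $L$ is nonzero under $\Phi^L:\Z\to\F_2$, hence is a unit.
\end{proof}

The next lemma comes from the freeness of the $G$-action at finite heights. We will need its precise exponent.

\begin{lemma}\label{lem:euler}
There is a finite spectrum $V$ of type $>h$ and a map $V\to\Sph/|G|$ such that the image of $a_\lambda^{h/2}$ in $\pi_\star^G(\Sph/|G|\otimes MU\otimes M)$ lifts to $\pi_\star^G(V\otimes MU\otimes M)$.
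\end{lemma}
\begin{proof}
For nonempty $I\subset\{1,\ldots,h\}$, let $v_I=\prod_{i\in I}v_i$ and $\Lambda=MU[v_I^{-1}]\otimes M$. The ring $\Lambda_*=\pi_*^e\Lambda$ is even and torsion free. We first show that $1$ is a trace for the action of $G$ on $\Lambda_*$.

Let $\delta\in G$ have order $2$, and let $\mathfrak a$ be the ideal generated by $2$ and all $s-\delta s$. A factor $MU_\R$ of $M$ gives an orientation $y$ with $\delta y=-[-1](y)$. It is a power series in the orientation from $MU$, which is invariant. So modulo $\mathfrak a$ we have $[-1](y)=y$, that is, $[2](y)=0$. Thus every $v_i$ lies in $\mathfrak a$, and $\mathfrak a=(1)$.

Since $\delta$ is a power of each $g\ne1$, the elements $s-gs$ generate the unit ideal of $\Lambda_*/2$. Hence $\Lambda_*/2$ is $G$-Galois over its invariants, and $1$ is a trace in it \cite[Theorem 1.3, Lemma 1.6]{Chase}. So some $1+2s$ with $s$ invariant is a trace in $\Lambda_*$. The element $|G|$ is also a trace, and these two generate the unit ideal of $\Lambda_*^G$.

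It follows that $\pi_*^e(S^{j\lambda}\otimes\Lambda)$ is cohomologically trivial for all $j$. Also $\Phi^L\Lambda=0$ for $L\ne e$, by (F2) and $MU[v_I^{-1}]\otimes H\F_2=0$. So fixed points agree with homotopy orbits, and $\pi_*^G(S^{j\lambda}\otimes\Lambda)$ injects into the underlying homotopy. These groups are therefore even, and $a_\lambda$ acts on them by zero.

Let $MU\to\check C$ be the \v Cech localization away from $(v_1,\ldots,v_h)$. It has a filtration $0=\check C^h\to\cdots\to\check C^0=\check C$ with
\[\check C^p/\check C^{p+1}\simeq\Sigma^{-p}\bigoplus_{|I|=p+1}MU[v_I^{-1}].\]
Let $p$ be even and $\alpha\in\pi_0^G(S^{j\lambda}\otimes\check C^p\otimes M)$. Then $a_\lambda\alpha$ vanishes in layer $p$, and layer $p+1$ contributes only odd homotopy. So $a_\lambda\alpha$ lifts to filtration $p+2$. After $h/2$ steps we find that $a_\lambda^{h/2}=0$ in $\pi_\star^G(\check C\otimes M)$.

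On $MU$-modules, the finite localization $L_h^f$ agrees with $L_h$ and is \v Cech localization away from $(2,v_1,\ldots,v_h)$ \cite{Hovey,GMay}. Hence $MU\to L_h^f\Sph\otimes MU/|G|$ factors through $\check C$. So the class in the statement vanishes after tensoring with $L_h^f\Sph$. The fiber of $\Sph\to L_h^f\Sph$ is a filtered colimit of finite spectra of type $>h$ \cite{Miller}, and the lemma follows by compactness.
\end{proof}

\subsection{The proof of Theorem \ref{thm1}}
We treat two cases together. By \eqref{eq:W} we can write $W=U+j\nu+\frac h2\lambda$ with $j\ge2$, as follows.
\[\begin{array}{l|c|c|c|c}
&\nu&j&U&w\\\hline
m\ge2&\lambda&(2^m-1-m)|G|/2&(2^{m+1}-2)\rho_{G/C_2}&w_{C_2}^{2^m-1}\\
m=1,\ |G|\ge8&\mu&|G|/4&2\rho_{G/C_4}&w_{C_4}
\end{array}\]
Let $Q=G/\ker\nu$ and $q=|Q|$. Thus $q=|G|$ in the first case and $q=|G|/2$ in the second. Put
\[W'=W-2\nu,\qquad z=w\,a_\nu^{j-2}a_\lambda^{h/2}\in\pi^G_{\dim U}(S^{W'}\otimes MU\otimes M).\]
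The map $\iota$ induces a map of spectra
\[B:=(S^{-2\nu}\otimes\HZ)^G\longrightarrow E:=(S^{W'}\otimes\Gamma)^G.\]

\begin{lemma}\label{lem:top}
We have $\pi_\odd B=\pi_{-3}B\cong\Z/q$, and this group injects into $\pi_{-3}(E/|G|)$.
\end{lemma}
\begin{proof}
The group $\pi_{-k}B$ is $\tilde H^k(S^{2\nu}/G;\Z)$, and $S^{2\nu}/G$ is the suspension of a three-dimensional lens space of order $q$. This gives the first claim.

For $k\ge1$, the space $S^{2\nu+k\rho_L}/L$ is the double suspension of a connected space, so its $\tilde H^2$ vanishes. By Proposition \ref{prop:gamma}(1), the cofiber of $B\to E$ has $\pi_{-2}=0$. Hence $\pi_{-3}B$ injects into $\pi_{-3}E$. The same filtration shows that $S^{W'}\otimes\Gamma$ has even underlying homotopy. So $|G|=tr\circ res$ kills $\pi_{-3}E$, which therefore injects into $\pi_{-3}(E/|G|)$.
\end{proof}

\begin{lemma}\label{lem:onto}
Multiplication by $z$ maps $MU_\odd(S^{-W}\otimes\HZ)^G$ onto $MU_\odd B$.
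\end{lemma}
\begin{proof}
On homotopy groups, $a_\lambda^{h/2}$ acts as the restriction
\[\tilde H^*(S^W/G;\Z)\to\tilde H^*(S^{U+j\nu}/G;\Z).\]
The relative cells have dimension greater than the even number $\dim(U+j\nu)$, so this is onto in odd degrees. The same then holds in $MU$-homology.

It remains to treat $wa_\nu^{j-2}$. Passing to fixed points for $\ker\nu$, we may work with $Q$-spectra. The cofiber of $(S^{-2\nu}\otimes H\Z)_{hQ}\to B$ is $(\tilde EQ\otimes\HZ)^Q$, which is connective. So this map is onto on $\pi_\odd$, and hence on $MU_\odd$. It is thus enough to prove surjectivity on homotopy orbits. There $w$ acts as an equivalence, by Lemma \ref{lem:thom}. The class $a_\nu$ acts on odd homotopy by the periodicity isomorphisms $H_{s+2}(Q;\Z)\to H_s(Q;\Z)$ for $s$ odd, so it is onto on $MU_\odd$.
\end{proof}

\begin{theorem}\label{thm:order}
In both cases, $MU_\odd X^G$ has an element of order at least $q$.
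\end{theorem}
\begin{proof}
Take $V$ as in Lemma \ref{lem:euler}. The reduction of $z$ modulo $|G|$ lifts to a class $\tilde z\in\pi^G_{\dim U}(V\otimes S^{W'}\otimes MU\otimes M)$. For each $M$-module $Z$, this gives a natural map
\[\tilde z:MU_*Z^G\to MU_{*+\dim U}(V\otimes S^{W'}\otimes Z)^G.\]
By Proposition \ref{prop:gamma}(2) we have $V\otimes E\simeq(V\otimes S^{W'}\otimes X)^G$, which is bounded below. The spectra $V\otimes B$ and $B/|G|$ are also bounded below. So for some $r\ge3$ there is a commutative square
\[\begin{tikzcd}
V\otimes B\ar[r]\ar[d]&V\otimes E\ar[d]\\
B/|G|\ar[r]&E':=\tau_{\ge-r}(E/|G|).
\end{tikzcd}\]

Suppose that $q/2$ kills $MU_\odd X^G$, and let $x\in MU_\odd(S^{-W}\otimes\HZ)^G$. Then $\frac q2x$ maps to zero in $MU_*X^G$. By naturality, $\tilde z(\frac q2x)\in MU_*(V\otimes B)$ maps to zero in $MU_*(V\otimes E)$. The square shows that $\frac q2zx\in MU_*B$ maps to zero in $MU_*E'$. By Lemma \ref{lem:onto}, the whole subgroup $\frac q2MU_\odd B$ maps to zero.

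Choose an $H\Z$-module map $\Sigma^{-3}H\F_2\to B$ that hits the element of order $2$ in $\pi_{-3}B$. Its image in $MU$-homology is $\frac q2MU_\odd B$. So the composite $\Sigma^{-3}H\F_2\to E'$ is zero in $MU$-homology. It is nonzero on $\pi_{-3}$ by Lemma \ref{lem:top}, and this contradicts Lemma \ref{lem:detect}.
\end{proof}

Together with Proposition \ref{prop:upper}, this proves Theorem \ref{thm1} for $|G|>2$ except when $(|G|,m)=(4,1)$. In that case part (2) asks only for a nonzero odd class, which is supplied by \cite[Theorem 1.1]{CH}.

\section{The $BP$-homology of $BP_\R\ip m^{C_2}$}\label{sec:4}

Now let $G=C_2$, with generator $\gamma$, and let $X=BP_\R\ip m$. We compute with the cofiber sequence
\begin{equation}\label{eq:isotropy}
X_{hC_2}\to X^{C_2}\to\Phi^{C_2}X.
\end{equation}
The key point is that the boundary map can be read off from the corresponding one for $\HZ$.

Write $\pi_*H\Z^{tC_2}=\F_2[\epsilon^{\pm1}]$, where $\epsilon=u_{2\sigma}/a_\sigma^2$ has degree $2$, and put $b=\epsilon^{2^m}$. The map $X\to\HZ$ identifies
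\begin{equation}\label{eq:tate}
\pi_*\Phi^{C_2}X=\F_2[b]\ \subset\ \pi_*X^{tC_2}=\F_2[b^{\pm1}]\ \subset\ \F_2[\epsilon^{\pm1}].
\end{equation}
This is the Hu--Kriz computation, which results from the differentials $d_{2^{i+1}-1}(u_{2\sigma}^{2^{i-1}})=a_\sigma^{2^{i+1}-1}\bar v_i$ for $i\le m$; see \cite{HK} and \cite[Section 4]{GM}.

The sequence $H\Z_{hC_2}\to H\Z^{hC_2}\to H\Z^{tC_2}$ is one of $H\Z$-modules. So $BP_*H\Z^{tC_2}=P[\epsilon^{\pm1}]$, and the boundary map gives an isomorphism
\begin{equation}\label{eq:polar}
BP_\odd(H\Z_{hC_2})\cong\Sigma^{-1}P[\epsilon^{\pm1}]/P[\epsilon^{-1}].
\end{equation}

\subsection{The homotopy orbits}
Let $R=BP_*BP\ip m=BP_*BP/(\eta_Rv_j:j>m)$, and write $r\mapsto\bar r$ for the reduction $R\to P$.

\begin{lemma}\label{lem:perm}
There are invariant classes $s_j\equiv t_j$ modulo decomposables, for $j>m$, such that
\[R=\Z[t_1,\gamma t_1,\ldots,t_m,\gamma t_m,s_{m+1},s_{m+2},\ldots].\]
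Consequently $\hat H^\odd(C_2;R)=0$, and reduction is injective on
\[T:=\hat H^0(C_2;R)=\F_2[t_1\gamma t_1,\ldots,t_m\gamma t_m,s_{m+1},\ldots].\]
\end{lemma}
\begin{proof}
In $BP_*BP$, the automorphism $\gamma$ fixes $\eta_Lv_i$ and negates $\eta_Rv_i$. Modulo decomposables, $\eta_Rv_i\equiv\eta_Lv_i+2u_it_i$ for a unit $u_i$. Hence $\gamma t_i\equiv t_i-u_i^{-1}\eta_Rv_i$. So for $i\le m$ we may use $\gamma t_i$ in place of $\eta_Rv_i$ as a generator.

For $j>m$, the cocycle $\gamma t_j-t_j$ is decomposable in $R$. It lies in the subring on the earlier generators, which by induction is a permutation module and so has $H^1=0$. Correcting $t_j$ by an element of that subring gives $s_j$.

The Tate cohomology is now read off from the monomial basis. The generators of $T$ reduce to $t_1^2,\ldots,t_m^2$ and to $t_j$ plus decomposables, and these are algebraically independent in $P$.
\end{proof}

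\begin{proposition}\label{prop:orbits}
The group $BP_\even(X_{hC_2})$ is the group of coinvariants $R_{C_2}$. The group $BP_\odd(X_{hC_2})$ injects into \eqref{eq:polar}, and it has the same Poincar\'e series as $\Sigma^{-1}T\otimes\epsilon\F_2[\epsilon]$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:perm}, the homotopy orbit spectral sequence of $BP\otimes X$ has the torsion free group $R_{C_2}$ in filtration $0$, a copy of $T$ in each odd filtration, and nothing else. By parity, a differential would have to map torsion into $R_{C_2}$, so there are none. The same holds for $BP\otimes\HZ$, with $P$ in place of $T$. The map between the two is the injection $T\to P$ in each odd filtration.
\end{proof}

\subsection{The geometric fixed points}
The spectra $\Phi^{C_2}X$ and $X^{tC_2}$ are homotopy modules over $\Phi^{C_2}BP_\R\simeq H\F_2$. Let $\varphi:P\to P[\epsilon^{\pm1}]$ be the map on $BP$-homology induced by the ring map $\Phi^{C_2}BP_\R\to H\Z^{tC_2}$. The following is the integral version of a formula in \cite[Section 3]{CHR}.

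\begin{lemma}\label{lem:frob}
With $\ell_0=t_0=1$, we have
\[\varphi(\ell_i)=\ell_i+\epsilon\ell_{i-1}^2,\qquad t_i=\varphi(t_i)+\epsilon^{2^{i-1}}\varphi(t_{i-1}).\]
\end{lemma}
\begin{proof}
Let $\xi$ be the tautological line bundle over $\CP^\infty$, with trivial $C_2$-action, and let $y=c_1(\xi)$. The geometric fixed points of the $BP_\R$-Euler class of the Real bundle $\xi\otimes_\R\mathbb C$ is the mod $2$ Euler class of $\xi$, namely $y$. In Borel cohomology this Real bundle is $\xi\oplus(\xi\otimes\sigma)$, with Euler class $\pm y(y+\epsilon^{-1})$. Passing to geometric fixed points divides by the Euler class $\epsilon^{-1}$ of $2\sigma$. So $H\F_2\to H\Z^{tC_2}$ sends $y$ to $y+\epsilon y^2$.

If $x$ is the orientation of $BP$, then modulo $2$ we have $y=\sum\ell_ix^{2^i}$ and $x=\sum t_iy^{2^i}$. Hence
\[y+\epsilon y^2=\sum\varphi(\ell_i)x^{2^i},\qquad x=\sum\varphi(t_i)(y+\epsilon y^2)^{2^i}.\]
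Comparing coefficients gives both formulas.
\end{proof}

In particular $\varphi$ extends to an automorphism of $P[\epsilon]$ fixing $\epsilon$. By \eqref{eq:tate}, we may therefore identify
\[BP_*\Phi^{C_2}X=D:=\varphi(P)[b],\qquad BP_*X^{tC_2}=D[b^{-1}]\]
as subgroups of $P[\epsilon^{\pm1}]$. Raise the second formula of the lemma to the power $2^{m+1-i}$ when $i\le m$, and use it as it stands when $i>m$. This shows that $P_m\subset D$ and that
\begin{equation}\label{eq:cong}
p\equiv\varphi(p)\pmod{bD}\qquad\text{for }p\in P_m.
\end{equation}

Let $\mathcal C$ be the set of sequences $c=(c_1,\ldots,c_m)$ with $0\le c_i<2^{m+1-i}$. The positive degree elements of $P_m$ generate a Hopf ideal of $P$, whose quotient is the double of $\mathcal A(m-1)_*$. This ideal is stable under the conjugation $t_i\leftrightarrow\ell_i$. So the $\ell^c$ with $c\in\mathcal C$ form a basis of $P$ over $P_m$.

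\begin{lemma}\label{lem:basis}
The elements $b^j\varphi(\ell^c)$, for $j\in\Z$ and $c\in\mathcal C$, form a $P_m$-basis of $D[b^{-1}]$. Those with $j\ge0$ form a basis of $D$. The degree in $\epsilon$ of a nonzero sum $\sum p_{j,c}b^j\varphi(\ell^c)$ is the largest value of $2^mj+|c|$ for which $p_{j,c}\ne0$.
\end{lemma}
\begin{proof}
By \eqref{eq:cong}, the $\varphi(\ell^c)$ span $D/bD\cong\varphi(P)$ over $P_m$. The spanning statements follow by induction on degree. As a Laurent polynomial in $\epsilon$, the element $b^j\varphi(\ell^c)$ has leading term
\begin{equation}\label{eq:lead}
\epsilon^{2^mj+|c|}\,\ell_1^{2c_2}\ell_2^{2c_3}\cdots\ell_{m-1}^{2c_m}.
\end{equation}
As $(j,c)$ varies, this runs exactly once through the terms $\epsilon^k\ell^{c'}$ with $k\in\Z$ and $c'\in\mathcal C$ having even entries. These are linearly independent over $P_m$, which gives the remaining claims.
\end{proof}

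\subsection{The proof of Theorem \ref{thm2}}
Let $\partial:D[b^{-1}]\to BP_\odd(X_{hC_2})$ be the boundary map of the Tate sequence. Its restriction to $D$ is the boundary map of \eqref{eq:isotropy}. By Proposition \ref{prop:orbits} and \eqref{eq:polar}, the kernel of $\partial$ consists of the elements of degree $\le0$ in $\epsilon$.

By Lemma \ref{lem:basis}, the image of $\partial$ is therefore free over $P_m$ on the $b^j\varphi(\ell^c)$ with $2^mj+|c|>0$. Their leading terms \eqref{eq:lead} are the $\epsilon^k\ell^{c'}$ with $k\ge1$ and $c'$ even. The free $P_m$-module on these $\ell^{c'}$ has the same Poincar\'e series as $T$. Comparing with Proposition \ref{prop:orbits}, we see that $\partial$ is onto.

Lemma \ref{lem:basis} also gives $D\cap\ker\partial=P_m$. Since $D$ is even, \eqref{eq:isotropy} yields
\[0\to R_{C_2}\to BP_\even X^{C_2}\to P_m\to0,\qquad BP_\odd X^{C_2}\cong\Sigma^{-1}D[b^{-1}]/(D+\ker\partial).\]

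\subsubsection*{The even part}
By naturality for $X\to\HZ$, the map to $P_m$ sends $x$ to $\overline{res(x)}$. On $R_{C_2}$ the restriction is $1+\gamma$, which is injective because $\hat H^{-1}(C_2;R)=0$. So restriction is injective on the even part. Its image consists of invariants reducing into $P_m$.

Conversely, let $r\in R^{C_2}$ with $\bar r\in P_m$, and choose $x$ with $\overline{res(x)}=\bar r$. Since $T\to P$ is injective, $r-res(x)$ lies in $(1+\gamma)R$, which is in the image of restriction. This proves (1).

\subsubsection*{The odd part}
The quotient $D[b^{-1}]/(D+\ker\partial)$ is free over $P_m$ on the $b^j\varphi(\ell^c)$ with $j<0$ and $2^mj+|c|>0$. Since $|c|<2^{m+1}$ on $\mathcal C$, these conditions mean that $j=-1$ and $|c|>2^m$.

The class $b^{-1}$ extends to a map of homotopy $H\F_2$-modules $\Sigma^{-2^{m+1}}H\F_2\to X^{tC_2}$. Consider the composite
\[\Sigma^{-2^{m+1}-1}H\F_2\to\Sigma^{-1}X^{tC_2}\to X_{hC_2}\to X^{C_2}.\]
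It induces a map of comodules sending $f\in P$ to the class of $b^{-1}\varphi(f)$. This map is $P_m$-linear by \eqref{eq:cong}. It is therefore onto the odd part, and its kernel is spanned over $P_m$ by the $\ell^c$ with $c\in\mathcal C$ and $|c|\le2^m$.

The kernel also contains every other monomial $\ell^c$ with $|c|\le2^m$, because $\varphi(\ell^c)$ has degree $|c|$ in $\epsilon$. So the kernel is $P_m\cdot F_{2^m}P$. This proves (2). For $m>2$ the quotient is nonzero, which completes the proof of Theorem \ref{thm1} as well. \qed

\end{document}
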